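# A Schur theorem for symmetric spaces, with one nearly Kähler exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hristova and Minchev proved that a quaternion-Kähler 8-manifold whose quaternionic Weyl curvature is pointwise a nonzero multiple of a cubic discriminant is locally $G_2/SO(4)$ or its dual. We remove the quaternion-Kähler hypothesis and replace $G_2/SO(4)$ by any irreducible symmetric space of dimension at least five. If the curvature tensor of a Riemannian manifold is invariant, at each point, under the isotropy group of such a space, then the manifold is locally symmetric. There is exactly one exception, the nearly Kähler $S^3\times S^3$.

## 1. Introduction

Manifolds are smooth and connected, but need not be complete. Let $M_0$ be a simply connected irreducible symmetric space of compact type and dimension $N$. Let $K\subset SO(N)$ be its holonomy group, that is, its connected linear isotropy group.

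A field $A$ of algebraic curvature tensors on a Riemannian $N$-manifold is **pointwise $K$-invariant** if every tangent space has an orthonormal basis in which $A$ is $K$-invariant. No relation between different points is assumed.

### Previous results

The curvature of a quaternion-Kähler manifold has the form $\nu R_{\mathbb HP^n}+R'$, where $R'$ is the quaternionic Weyl curvature. Hristova and Minchev [HM, Theorem 7.1] prove that if $n=2$ and $fR'$ is a cubic discriminant for some function $f$, then the manifold is locally homothetic to $G_2/SO(4)$ or $G_{2(2)}/SO(4)$. Their hypothesis makes the curvature pointwise invariant under $SO(4)_{ir}\subset SO(8)$, the holonomy group of $G_2/SO(4)$.

For general $M_0$, the known results prescribe the tensor itself, at least up to scale.

* Tricerri and Vanhecke [TV2] proved that a manifold with the curvature tensor of $M_0$ at every point is locally isometric to $M_0$.
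* Nikolayevsky [N] proved that, for $N>5$, a manifold whose conformal Weyl tensor is everywhere a positive multiple of that of $M_0$ is locally conformal to $M_0$. He also treats reducible models.

Invariance alone has been studied for groups transitive on the sphere. The case $SO(N)$ is Schur's theorem, and the case $U(n)$ is that of generalized complex space forms [TV1]. Tsukada [T] treats transitive groups and some reducible ones, assuming curvature homogeneity.

### New results

**Theorem A.** *Let $N\ge5$, and let $M$ be a Riemannian $N$-manifold whose curvature tensor is pointwise $K$-invariant. Then exactly one of the following holds.*

1. *$M$ is locally symmetric. It is flat, or of rank one, or locally homothetic to $M_0$ or its noncompact dual.*
2. *$M_0=SO(5)/(SO(3)\times SO(2))$, and $M$ is locally homothetic to the homogeneous nearly Kähler manifold $S^3\times S^3$.*

*Case 2 does occur.*

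Outside the exceptional case, the tensor need not be the curvature of the metric.

**Theorem B.** *Let $N\ge5$ and $K\ne SO(3)\times SO(2)$. On any Riemannian $N$-manifold, a smooth, pointwise $K$-invariant field of algebraic curvature tensors satisfying the second Bianchi identity is parallel.*

The dimension bound is sharp. The omitted models are $S^2,S^3,S^4$ and $\mathbb CP^2$. Schur's theorem covers $S^3$ and $S^4$. The conclusion fails for $S^2$, where the hypothesis is empty. It also fails for $\mathbb CP^2$, since the Eguchi–Hanson metric has pointwise $U(2)$-invariant curvature.

Each of the following corollaries strengthens [HM, Theorem 7.1].

**Corollary C.** *A Riemannian 8-manifold has pointwise $SO(4)_{ir}$-invariant curvature if and only if it has constant curvature or is locally homothetic to $\mathbb HP^2$, $\mathbb HH^2$, $G_2/SO(4)$ or $G_{2(2)}/SO(4)$.*

**Corollary D.** *Let $M_0$ be any Wolf space of dimension $4n\ge8$, and let $M^{4n}$ be quaternion-Kähler or hyperkähler. Suppose that at each point a quaternionic linear isometry identifies $R'$ with a real multiple of the quaternionic Weyl curvature of $M_0$. Then $R'\equiv0$, or $M$ is locally homothetic to $M_0$ or its dual.*

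No novelty is claimed in Theorem A for rank-one models. For simple $K$, an invariant Weyl tensor is a multiple of that of $M_0$, so this case overlaps with [N].

The main new cases are the Grassmannians, Hermitian symmetric spaces and Wolf spaces of rank at least two. Their invariant curvature tensors form a space of dimension at least three, so the hypothesis fixes neither the curvature nor the direction of the Weyl tensor.

As in [N], we write the second Bianchi identity in an adapted frame. We then evaluate it on the Lie algebra of $K$ and solve the resulting equations with two Casimir identities, Lemmas 4 and 5.

## 2. Invariant curvature tensors

### Notation

Let $\mathfrak g=\mathfrak k\oplus V$ be the symmetric decomposition of $M_0$. Let $(\,,)$ be minus the Killing form, and let $e_i$ be an orthonormal basis of $V$. Identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by
$$(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x .$$
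The $e_i\wedge e_j$ with $i<j$ are orthonormal. Decompose orthogonally
$$\mathfrak{so}(V)=\mathfrak k\oplus\mathfrak m,\qquad \mathfrak k=\bigoplus_a\mathfrak k_a,$$
where each $\mathfrak k_a$ is a simple ideal or the one-dimensional centre.

Let $\mathcal R$ be the space of algebraic curvature tensors, viewed as symmetric endomorphisms of $\Lambda^2V$. The unit sphere has curvature $\mathrm{Id}$. An element $\eta\in\mathfrak{so}(V)$ acts by $\eta\cdot R=[\operatorname{ad}\eta,R]$.

For an ideal $\mathfrak h\subset\mathfrak k$, a sum over $X\in\mathfrak h$ means a sum over a $(\,,)$-orthonormal basis. The Casimir operator $C^{\mathfrak h}=-\sum_{X\in\mathfrak h}X^2$ is nonnegative on all tensor spaces. Write $C^a=C^{\mathfrak k_a}$. It acts on $V$ by a scalar $c_a>0$, and it is standard that $\sum_a c_a=\frac12$.

The Jacobi identity gives
$$\langle C^{\mathfrak k}(x\wedge y),z\wedge v\rangle=\langle x\wedge y,z\wedge v\rangle-2([x,y],[z,v]).$$
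Since $\mathfrak m$ is the kernel of the bracket $\Lambda^2V\to\mathfrak k$, it follows that
$$C^{\mathfrak k}=1\text{ on }\mathfrak m,\qquad C^{\mathfrak k}<1\text{ on }\mathfrak k.\tag{1}$$
The $\mathfrak k_a$ are inequivalent irreducible $K$-modules. Hence **every $R\in\mathcal R^K$ preserves $\mathfrak m$ and is a scalar on each $\mathfrak k_a$.**

### Two known results

First, we use the degree-two case of a theorem of Kostant [Ko] and Panyushev [P]; see also [MP]. It describes the eigenspace $C^{\mathfrak k}=1$.

**(KP)** *Fix a Borel subalgebra $\mathfrak b\subset\mathfrak k_{\mathbb C}$. The module $\mathfrak m_{\mathbb C}$ is multiplicity-free. Its highest weight lines are the $\Lambda^2\mathfrak a$, where $\mathfrak a\subset V_{\mathbb C}$ is a $\mathfrak b$-stable abelian plane.*

Second, we use Cartan's list of isotropy representations [B, Chapter 7]. For $N\ge5$, one of the following holds.

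* **(I)** $\mathfrak k$ is simple.
* **(II)** $N\ge8$ and $\mathfrak k=\mathfrak k_0\oplus\mathfrak k_1$ with $\mathfrak k_1$ simple. Here $\mathfrak k_0$ is either $\mathfrak u(1)$, spanned by a complex structure, or $\mathfrak{sp}(1)$, spanned by a quaternionic triple of complex structures.
* **(III)** $M_0$ is a Grassmannian. Either $\mathfrak k$ is $\mathfrak{so}(p)\oplus\mathfrak{so}(q)$ with $p,q\ge2$, or $\mathfrak{sp}(p)\oplus\mathfrak{sp}(q)$, and $V_{\mathbb C}=U\otimes W$; or $\mathfrak k=\mathfrak s(\mathfrak u(p)\oplus\mathfrak u(q))$ and $V^{1,0}=U\otimes W$. Up to duality, $U$ and $W$ are the standard modules.

The module $V_{\mathbb C}$ is irreducible unless $M_0$ is Hermitian, in which case $V^{1,0}$ is irreducible. Let $\beta$ be the highest weight of this irreducible module. The list also shows that on each simple ideal, $\beta$ is a multiple of a single fundamental weight. The only exception is the adjoint representation of $\mathfrak{su}(n)$, $n\ge3$.

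### Curvature tensors that vanish on $\mathfrak k$

**Lemma 1.** *If $Z\in\mathcal R^K$ has trace zero and vanishes on $\mathfrak k$, then $Z=0$.*

*Proof.* For skew $X$, the first Bianchi identity gives
$$\sum_{i,j}Z(Xe_i,Xe_j,e_i,e_j)=2\langle ZX,X\rangle .$$
Since $C^a(x\wedge y)=2c_a\,x\wedge y-2\sum_{X\in\mathfrak k_a}Xx\wedge Xy$, the hypotheses imply
$$\operatorname{tr}Z=0,\qquad \operatorname{tr}(ZC^a)=0\quad\text{for every }a.\tag{2}$$
By (KP), $Z$ is a real scalar on each irreducible summand of $\mathfrak m_{\mathbb C}$.

Suppose first that $V_{\mathbb C}$ is irreducible. A $\mathfrak b$-stable plane has weights $\beta$ and $\beta-\alpha$, where $\alpha$ is a simple root with $(\beta,\alpha)>0$. So the summands have highest weights $2\beta-\alpha$. Let $t_\alpha$ be the trace of $Z$ on the corresponding summand, or zero if that summand is absent.

Let $d_a$ be the value of $C^a$ for the highest weight $2\beta$. For the highest weight $2\beta-\alpha$, its value is $d_a-4(\beta,\alpha)$ if $\alpha$ is a root of $\mathfrak k_a$, and $d_a$ otherwise. Thus (2) gives
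$$\sum_{\alpha\text{ a simple root of }\mathfrak k_a}(\beta,\alpha)\,t_\alpha=0\quad\text{for every }a.$$
Only one simple root of $\mathfrak k_a$ has $(\beta,\alpha)>0$, except for the adjoint representation of $\mathfrak{su}(n)$. There the two summands are complex conjugate, so their traces agree. In all cases $t_\alpha=0$, and $Z=0$.

In the Hermitian case, at most one $\mathfrak b$-stable plane lies in neither $V^{1,0}$ nor $V^{0,1}$. The Casimir operator of the centre vanishes on the corresponding summand, and it is one and the same positive scalar on all the others. By (2), $Z$ vanishes on that summand. The other summands form conjugate pairs in $\Lambda^2V^{1,0}\oplus\Lambda^2V^{0,1}$, and the preceding argument applies to them. ∎

**Lemma 2.** *Let $R\in\mathcal R^K$ and $\eta\in\mathfrak m_{\mathbb C}$. If $\eta\cdot R$ vanishes on $\mathfrak k$, then $\eta\cdot R=0$.*

*Proof.* Such $\eta$ form the complexification of a $K$-submodule of $\mathfrak m$. Take an orthonormal basis $\eta_j$ of this submodule, and put
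$$S_j=\eta_j\cdot R,\qquad Z=\sum_j\eta_j\cdot S_j .$$
Then $Z\in\mathcal R^K$ and $\operatorname{tr}Z=0$.

Let $P_a$ be the orthogonal projection onto $\mathfrak k_a$. We have $S_jP_a=P_aS_j=0$, so $\operatorname{tr}(ZP_a)=0$. Hence $Z$ vanishes on $\mathfrak k$, and $Z=0$ by Lemma 1. Finally, $0=\operatorname{tr}(ZR)=-\sum_j\operatorname{tr}S_j^2$, so every $S_j$ vanishes. ∎

## 3. The second Bianchi identity

For $T\in V\otimes\mathcal R$, write $T_x\in\mathcal R$ for its value on $x$, and put $T_i=T_{e_i}$. The second Bianchi identity is
$$\sum_i e_i\wedge T_i(\theta)=0\qquad(\theta\in\Lambda^2V).\tag{3}$$

**Proposition 3.** *Let $N\ge5$, $R\in\mathcal R^K$, $Z\in V\otimes\mathcal R^K$ and $\tau\in V\otimes\mathfrak m$. Suppose that*
$$T_x=Z_x+\tau_x\cdot R$$
*satisfies (3). Then $Z=0$. If $K\ne SO(3)\times SO(2)$, then $T=0$. If $K=SO(3)\times SO(2)$, then $\tau=\tau'+\tau''$, where $\tau'_x\cdot R=0$ for all $x$ and $\tau''$ is a real 3-form of type $(3,0)+(0,3)$.*

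The proof occupies this section.

### Step 1. $Z$ vanishes

Since $K$ is irreducible, the Ricci tensor of each $T_x$ is a multiple of the metric. As in Schur's lemma, contracting (3) twice shows that this multiple is zero. Contracting once then shows that $T$ is divergence-free. Thus
$$\operatorname{tr}T_x=0,\qquad \sum_iT_i(\theta)e_i=0.\tag{4}$$

Let $R=\lambda_a$ and $Z_x=\xi_a(x)$ on $\mathfrak k_a$. Define $\sigma^a\in V\otimes\mathfrak m$ by $\sigma^a_x=(R-\lambda_a)\tau_x$. Because $R$ commutes with $\operatorname{ad}\mathfrak k$,
$$T_x(X)=\xi_a(x)X+[X,\sigma^a_x]\qquad(X\in\mathfrak k_a).\tag{5}$$

We use the stress-energy argument familiar from Yang–Mills theory. For 2-forms $X,Y$ one has
$$\langle u\wedge Y,v\wedge X\rangle=\langle u,v\rangle\langle Y,X\rangle-\langle Yv,Xu\rangle .$$
Take $\theta=X$. Pair (3) with $v\wedge X$, and subtract the pairing of the second equation in (4) with $Xv$. This gives
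$$\langle T_v(X),X\rangle+\sum_i\big\langle\big(XT_i(X)+T_i(X)X\big)v,e_i\big\rangle=0 .$$

Sum over $X\in\mathfrak k_a$ and use (5). The $\sigma^a$-terms disappear, because $\langle[X,\sigma^a_v],X\rangle=0$ and
$$\sum_X\big(X[X,\sigma^a_i]+[X,\sigma^a_i]X\big)=\Big[\sum_XX^2,\sigma^a_i\Big]=0 .$$
What remains is $(N/2-2)\,c_a\,\xi_a(v)=0$. So $Z_x$ vanishes on $\mathfrak k$. It has trace zero by (4), and Lemma 1 gives $Z=0$.

### Step 2. Two Casimir identities

The $\tau\in(V\otimes\mathfrak m)_{\mathbb C}$ for which $T_x=\tau_x\cdot R$ satisfies (3) form a $K$-module stable under complex conjugation. Fix an irreducible submodule $\Pi$ and a nonzero $\tau\in\Pi$. Each $C^a$ acts on $\Pi$ by a scalar $\gamma_a\ge0$, and therefore $C^a\sigma^a=\gamma_a\sigma^a$.

Regard $V\otimes\Lambda^2V$ as a subspace of $V^{\otimes3}$. Numerical subscripts on $X$ and $C$ indicate the tensor factors acted upon. For example, $X_{23}=X_2+X_3$ and $C^a_{23}=-\sum X_{23}^2$. For $X\in\mathfrak k_a$, let $\varphi_X$ be the tensor $x\mapsto T_x(X)$. Equations (5) and (3) give
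$$\varphi_X=X_{23}\sigma^a,\qquad \operatorname{Alt}\varphi_X=0,\tag{6}$$
where $\operatorname{Alt}$ is the orthogonal projection onto 3-forms.

Call $\mathfrak k_a$ **good** if $\varphi_X=0$ for all $X\in\mathfrak k_a$. By irreducibility this depends only on $\Pi$. If all ideals are good, then $T=0$ by Lemma 2.

Expanding the Casimir operator on three factors gives
$$\psi_a:=-2\sum_{X\in\mathfrak k_a}X\cdot\varphi_X=(\gamma_a-c_a+C^a_{23})\,\sigma^a .$$
In particular, $\psi_a=0$ for a good ideal.

**Lemma 4.** *Let $\mathfrak h\subset\mathfrak k$ be an ideal such that $C^{\mathfrak h}_{23}\tau$ is a multiple of $\tau$. Then $\sum_{\mathfrak k_a\subset\mathfrak h}\psi_a=0$. By (1), this always applies to $\mathfrak h=\mathfrak k$.*

*Proof.* Number the five factors of $T$ from $0$ to $4$, with $0$ the derivative factor. The map $\eta\mapsto\eta\cdot R$ is $K$-equivariant, so $C^{\mathfrak h}_{1234}T$ is a multiple of $T$. Apply the contraction $\operatorname{tr}_{01}$ to
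$$C^{\mathfrak h}_{1234}T=C^{\mathfrak h}_1T+C^{\mathfrak h}_{234}T-2\sum_{X\in\mathfrak h}X_{234}X_1T .$$
Here $C_1^{\mathfrak h}$ is a scalar, and $\operatorname{tr}_{01}T=0$ by (4). Hence $\sum_{X\in\mathfrak h}X\cdot\operatorname{tr}_{01}(X_1T)=0$.

The second Bianchi identity for the triple $(e_i,Xe_i,y)$, summed over $i$, gives
$$-\sum_iT_i(Xe_i\wedge y)=\tfrac12\sum_iT_y(e_i\wedge Xe_i)=T_y(X).$$
This says that $\operatorname{tr}_{01}(X_1T)=\varphi_X$. ∎

For the next lemma, fix $a$ and drop it from the notation. Let $s$ interchange the first two factors, and put $\Omega_{ij}=-\sum_{X\in\mathfrak k_a}X_iX_j$. Let $E$ be the orthogonal complement of the $\mathfrak k_a$-invariants in $V_{\mathbb C}\otimes V_{\mathbb C}$. Let $\kappa$ be the largest absolute value of an eigenvalue of $\Omega_{12}$ on $E$. Finally, put
$$\rho=\sigma-3\operatorname{Alt}\sigma,\qquad\text{so that}\qquad\sigma=\rho-\tfrac32\operatorname{Alt}\rho .$$

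**Lemma 5.** *If $\mathfrak k_a$ is not good, then $\gamma\ne c$, $\ 0\ne\rho\in E\otimes V_{\mathbb C}$, and $c\le2\kappa$. If moreover $c=2\kappa$, then $s\Omega_{12}\rho=\kappa\rho$.*

*Proof.* In this proof inner products are Hermitian. If $\varphi$ is skew in its last two factors, then
$$3|\operatorname{Alt}\varphi|^2=\langle(1-2s)\varphi,\varphi\rangle.\tag{7}$$
Also,
$$-\sum_X X_{23}\,s\,X_{23}=s(c+\Omega_{12}+\Omega_{13}+\Omega_{23})=\tfrac12s(C_{123}-c).$$
Apply (7) to $\varphi_X$ and sum over $X$. By (6),
$$\sum_X|\varphi_X|^2=(\gamma-c)\langle s\sigma,\sigma\rangle .$$
So $\gamma\neq c$ and $\rho\ne0$. The operator $C_{123}$ equals $c$ on $E^\perp\otimes V_{\mathbb C}$, whereas $C_{123}\rho=\gamma\rho$. Hence $\rho\in E\otimes V_{\mathbb C}$.

Next,
$$\operatorname{Alt}(X_1\rho)=\operatorname{Alt}(X_1\sigma)-X\cdot\operatorname{Alt}\sigma=-\operatorname{Alt}\varphi_X=0 .$$
Applying (7) to $X_1\rho$ and summing gives
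$$c|\rho|^2=2\langle s\Omega_{12}\rho,\rho\rangle .$$
The operator $s\Omega_{12}$ is self-adjoint of norm $\kappa$ on $E\otimes V_{\mathbb C}$. The remaining claims follow. ∎

### Step 3. Almost every ideal is good

*The centre is good.* Here $\gamma$ is $c$ or $9c$. If $\gamma=c$, use Lemma 5. Otherwise $\Pi$ lies in $(V^{1,0})^{\otimes3}$ or its conjugate, where $C_{23}=4c$. Lemma 4, applied to the centre, then gives $12c\,\sigma=0$.

*Classical ideals.* Suppose that $V_{\mathbb C}$ is a sum of copies of the standard module $U$ of a classical simple ideal and of its dual. Up to a positive factor in each row, the Casimir values give:

| ideal | $c$ | eigenvalues of $\Omega_{12}$ on $E$ |
|---|---|---|
| $\mathfrak{sp}(p)$, $p\ge1$ | $2p+1$ | $1$ on $S^2U$; $-1$ on $\Lambda^2_0U$ |
| $\mathfrak{so}(p)$, $p=3$ or $p\ge5$ | $p-1$ | $1$ on $S^2_0U$; $-1$ on $\Lambda^2U$ |
| $\mathfrak{su}(p)$, $p\ge3$ | $p-\frac1p$ | $1-\frac1p$ on $S^2U$; $-1-\frac1p$ on $\Lambda^2U$; $\frac1p$ on $\mathfrak{sl}(U)$ |

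Dual modules have the same eigenvalues. By Lemma 5, all these ideals are good except possibly $\mathfrak{so}(3)$ and $\mathfrak{su}(3)$, for which $c=2\kappa$. The first row includes $\mathfrak{su}(2)$ acting on $\mathbb C^2$ and both ideals of $\mathfrak{so}(4)$ acting on $\mathbb C^4$.

*Case (I).* Lemma 4 and (1) give $(\gamma+\frac12)\sigma=0$. So $\mathfrak k$ is good.

*Case (II).* We have shown that $\mathfrak k_0$ is good. Lemma 4 with $\mathfrak h=\mathfrak k$ therefore gives $\psi_1=0$. By (1), this reads
$$\big(\gamma_1+\tfrac12+c_0-C^0_{23}\big)\sigma^1=0 .$$

* For $\mathfrak k_0=\mathfrak u(1)$, the complex structure has $(J,J)=N$. Thus $c_0=1/N$ and $C^0_{23}\le4c_0$. The operator is at least $\frac12-\frac3N>0$.
* For $\mathfrak k_0=\mathfrak{sp}(1)$, each complex structure has $(J,J)=N+8$. Thus $c_0=3/(N+8)$ and $C^0_{23}\le\frac83c_0$. The operator is at least $\frac12-\frac5{N+8}>0$.

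So $\sigma^1=0$, and $\mathfrak k_1$ is good.

### Step 4. Grassmannians of three-planes

It remains to treat real and complex Grassmannians with $\dim U=3$ and $\dim W=q$, assuming that $\mathfrak k_1=\mathfrak{so}(3)$ or $\mathfrak{su}(3)$ is not good. Then $\tau\mapsto\sigma^1$ is injective on $\Pi$, and the equality case of Lemma 5 holds. We first determine $\Pi$.

*Real case.* On $E$, the operator $s\Omega_{12}/\kappa$ interchanges the two $W$-factors. So $\rho$ is symmetric in its first two $W$-indices. Since it is skew in its last two $V$-factors, it is also symmetric in its first and third $W$-indices. Thus $\rho$ and $\sigma^1$ lie in $U\otimes\Lambda^2U\otimes S^3W$.

The values of $\sigma^1$ are orthogonal to $\mathfrak k_1$, so its $W$-trace vanishes. The constituents of $S^3_0W$ occur only once in $W^{\otimes3}$. Hence
$$\Pi\subset U\otimes\Lambda^2U\otimes S^3_0W .$$
On this space $C^1_{23}=c_1$, so Lemma 4 for $\mathfrak k_1$ gives $\gamma_1\sigma^1=0$. Therefore $\gamma_1=0$ and $\Pi\subset\Lambda^3U\otimes S^3_0W$.

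*Complex case.* By the table, equality forces $\Omega_{12}\rho=-\frac12c_1\rho$ and $s\rho=-\rho$. So $\rho$ is a 3-form, and $\gamma_1=3c_1-3c_1=0$. The $\mathfrak{su}(3)$-invariant 3-forms are $\Lambda^3U\otimes S^3W$ and its conjugate. Each of these occurs once in $V_{\mathbb C}^{\otimes3}$. After conjugating if necessary, $\Pi=\Lambda^3U\otimes S^3W$.

In both cases, every other ideal is good. For $q\ne3$ this is Step 3. For $q=3$, the other simple ideal acts nontrivially on $\Pi$, whereas we have just seen that an ideal that is not good has $\gamma=0$.

From now on, extend inner products complex bilinearly. Choose a unitary basis $u_i$ of $U$ and a unit vector $w\in W$. In the real case, take the $u_i$ real and $w$ isotropic. Put $l_i=u_i\otimes w$, so that $\langle l_i,l_j\rangle=0$ and $\langle l_i,\bar l_j\rangle=\delta_{ij}$. For a suitable $w$, the module $\Pi$ contains
$$\tau=\sum_il_i\otimes\eta_i,\qquad\eta_1=l_2\wedge l_3,\quad\eta_2=l_3\wedge l_1,\quad\eta_3=l_1\wedge l_2 .$$

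The $\eta_i$ lie in one irreducible summand of $\mathfrak m_{\mathbb C}$. By (KP), $R$ is a real scalar $\mu$ on this summand and on its conjugate. Each $\mathfrak k_b$ with $b\ne1$ is good and does not annihilate $\eta_1$, so $\lambda_b=\mu$.

Replace $R$ by $R-\mu\,\mathrm{Id}$, which does not change $T$. Now $R$ vanishes on that summand, on its conjugate, and on all $\mathfrak k_b$ with $b\ne1$. On $\mathfrak k_1$ it is a scalar $\lambda$, and $\lambda\ne0$ because $\mathfrak k_1$ is not good.

The element $I=\sum_kl_k\wedge\bar l_k$ lies in the complexified sum of the $\mathfrak k_b$ with $b\ne1$, so $RI=0$. Direct calculation gives $[\eta_i,\bar\eta_1]=\delta_{1i}I-l_1\wedge\bar l_i$. Thus (3) with $\theta=\bar\eta_1$ becomes
$$\sum_il_i\wedge RY_i=0,\qquad Y_i=l_1\wedge\bar l_i-\tfrac13\delta_{1i}I.\tag{8}$$
Evaluating on $(\bar l_2,y,z)$ gives
$$\langle RY_2,y\wedge z\rangle=0\quad\text{whenever }y,z\perp l_i,\bar l_i\text{ for all }i.\tag{9}$$

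*Real case, $q\ge3$.* Take a real unit vector $w'\perp w,\bar w$, and put $y=u_1\otimes w'$, $z=u_2\otimes w'$. Then $y\wedge z$ lies in $\Lambda^2U\otimes S^2W$. Since $R$ vanishes on $\Lambda^2U\otimes S^2_0W$,
$$R(y\wedge z)=\frac{\lambda}{q}\,(u_1\wedge u_2)\otimes\mathrm{Id}_W .$$
Its pairing with $Y_2$ is $\lambda/q\ne0$. This contradicts (9).

*Complex case.* The $Y_i$ lie in
$$\mathfrak{sl}(U)\otimes\mathfrak{gl}(W)=(\mathfrak k_1)_{\mathbb C}\oplus\big(\mathfrak{sl}(U)\otimes\mathfrak{sl}(W)\big).$$
If $q\ge2$, let $\lambda'$ be the eigenvalue of $R$ on the second summand. Take a unit vector $w'$ Hermitian-orthogonal to $w$, and put $y=\overline{u_1\otimes w'}$, $z=u_2\otimes w'$. Then (9) reads $(\lambda-\lambda')/q=0$.

So $RY_i=\lambda Y_i$ for every $q\ge1$. But $\sum_il_i\wedge Y_i=-\frac43\,l_1\wedge I\ne0$, which contradicts (8).

Only the real case $q=2$ remains. There $K=SO(3)\times SO(2)$, and $\Pi$ is $\Lambda^3V^{1,0}$ or its conjugate. Decomposing the module of solutions into irreducibles completes the proof of Proposition 3. ∎

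## 4. Proofs of the main results

### Adapted frames and Theorem B

Let $A$ be a smooth, pointwise $K$-invariant field. We claim that every nonempty open set contains a connected nonempty open set $O$ with a smooth orthonormal frame in which $A$ takes values in $\mathcal R^K$.

Start with any local orthonormal frame. Choose a point $p$ where the stabilizer $H\subset O(N)$ of $A(p)$ has least dimension and, subject to that, the fewest components. By the slice theorem, near $p$ we can write $A=h\cdot A'$, where $h$ and $A'$ are smooth, $h$ is $O(N)$-valued, and the stabilizers of $A'$ lie in $H$. By minimality these stabilizers equal $H$. Since $H$ contains a conjugate of $K$, a further constant change of frame proves the claim.

In this frame, let $Z$ be the differential of $A:O\to\mathcal R^K$. Let $\tau$ be the $\mathfrak m$-component of the Levi-Civita connection form. Then
$$\nabla_xA=Z_x+\tau_x\cdot A .$$
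Under the hypotheses of Theorem B, Proposition 3 gives $\nabla A=0$ on $O$. So $\nabla A$ vanishes on a dense set, and hence everywhere. ∎

### Theorem A: the locally symmetric case

Suppose that $M$ is locally symmetric and not flat, with $K$-invariant curvature $R$ at a point. The connected group $K$ preserves the de Rham factors, so $M$ is locally irreducible. Its restricted holonomy group $H$ is therefore the identity component of the stabilizer of $R$, and $K\subset H$.

If $H$ is transitive on the unit sphere, then $M$ has rank one. Otherwise we use Simons' theorem [S]: a compact connected irreducible orthogonal group that is not transitive on the sphere fixes every algebraic curvature tensor with values in its Lie algebra. Thus $H$ fixes the curvature $R_0$ of $M_0$, and so $H=K$.

Choose $t$ so that $R-tR_0$ has trace zero. This tensor is $K$-invariant and $\mathfrak k$-valued, so it is the curvature of a Ricci-flat symmetric space, and it vanishes. Hence $M$ is locally homothetic to $M_0$ or its dual.

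### Theorem A: existence of the exception

The homogeneous nearly Kähler manifold $S^3\times S^3=SU(2)^3/\Delta SU(2)$ has linear isotropy group $SO(3)$, acting on $\mathbb R^3\otimes\mathbb C$. Gray's identity for nearly Kähler manifolds [G] is
$$R(x,y,z,v)-R(x,y,Jz,Jv)=\langle(\nabla_xJ)y,(\nabla_zJ)v\rangle .$$
Since $\nabla J$ has type $(3,0)+(0,3)$, this identity shows that $R$ vanishes whenever three of its arguments have type $(1,0)$. So $R$ is invariant under $e^{tJ}$, and hence under $SO(3)\times SO(2)$.

If this metric were locally symmetric, it would be symmetric, and irreducible by the argument above. The compact simply connected irreducible symmetric 6-manifolds are $S^6$, $\mathbb CP^3$ and the complex quadric. All have $b_3=0$, unlike $S^3\times S^3$. So the metric is not locally symmetric.

### Theorem A: uniqueness of the exception

Suppose that $M$ satisfies the hypothesis and is not locally symmetric. By Theorem B, $K=SO(3)\times SO(2)$. Choose an adapted frame on a connected open set $O$ where $\nabla R\ne0$. By Proposition 3, $R$ is constant in this frame.

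We have $\mathfrak k=\mathfrak{so}(3)\oplus\mathbb RJ$ and $\mathfrak m=\mathfrak m_0\oplus\mathfrak m_1$, where $\mathfrak m_0=\mathfrak u(3)\cap\mathfrak m$ and $\mathfrak m_1=\mathfrak u(3)^\perp$. These two modules are irreducible and inequivalent. Neither annihilates $R$:

* If $\mathfrak m_0$ did, $R$ would be $U(3)$-invariant. Theorem B for $\mathbb CP^3$ would then give $\nabla R=0$ on $O$.
* If $\mathfrak m_1$ did, then $\nabla_xR=\tau''_x\cdot R=0$, since $\tau''_x\in\mathfrak m_1$.

The annihilator of $R$ in $\mathfrak m$ is a $K$-submodule, so it is zero. Hence $\tau=\tau''$ is a nowhere vanishing 3-form of type $(3,0)+(0,3)$.

The connection $\bar\nabla=\nabla-\tau$ has a $\mathfrak k$-valued connection form, so it preserves the metric, $J$ and $R$. Moreover,
$$\nabla_xJ=[\tau_x,J]=-2J\tau_x,\qquad\text{so}\qquad(\nabla_xJ)x=0 .$$
Thus $O$ is nearly Kähler, and $\bar\nabla=\nabla-\frac12J\nabla J$ is its canonical connection. By Kirichenko's theorem ([Ki]; see also [BM]), this connection has parallel torsion, so $\bar\nabla\tau=0$.

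The curvature of $\bar\nabla$ is therefore $\bar R=R+Q(\tau)$, where $Q$ is a universal quadratic expression. In particular, $\bar\nabla\bar R=0$. Also, $\bar R$ takes values in the annihilator of $\tau$ in $\mathfrak k$, which is $\mathfrak{so}(3)$.

Now take two such manifolds, with curvatures $R_1$ and $R_2$. After rescaling one metric and rotating its frame by $e^{tJ}$, their forms $\tau$ agree at chosen base points. Then $R_1-R_2=\bar R_1-\bar R_2$ is a $K$-invariant algebraic curvature tensor with values in $\mathfrak{so}(3)$. It is therefore a multiple of the projection onto $\mathfrak{so}(3)$. It is also Ricci-flat, because $\mathfrak{so}(3)\subset\mathfrak{su}(3)$. Taking the trace shows that it is zero.

The two metric connections thus have parallel torsion and curvature, and these tensors agree at the base points. By [KN, Chapter VI, Theorem 7.4], neighbourhoods of the base points are isometric.

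Take the second manifold to be $S^3\times S^3$. Then an open subset of $M$ is homothetic to an open subset of $S^3\times S^3$. Since $K$ is irreducible, $M$ is Einstein, and hence real analytic [B, Theorem 5.26]. As $S^3\times S^3$ is complete, the homothety extends to a local homothety on the universal cover of $M$ [KN, Chapter VI, Theorem 6.3]. This proves Theorem A. ∎

### The corollaries

*Proof of Corollary C.* Apply Theorem A to $G_2/SO(4)$. Among the rank-one spaces of dimension eight, $\mathbb CP^4$ and $\mathbb CH^4$ are excluded because $SO(4)_{ir}$ commutes with no complex structure. Conversely, all the listed spaces occur, since $SO(4)_{ir}\subset Sp(2)Sp(1)\subset SO(8)$. ∎

*Proof of Corollary D.* Both summands of $\nu R_{\mathbb HP^n}+R'$ are invariant under the same conjugate of $K\subset Sp(n)Sp(1)$, so Theorem A applies. For $n\ge2$, a flat or rank-one space with holonomy in $Sp(n)Sp(1)$ is a quaternionic space form, and so has $R'=0$. The remaining possibilities are $M_0$ and its dual. ∎
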